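\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[bookmarks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\tr}{\mathrm{tr}\,}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{hyp}[theo]{Hypothesis}

\begin{document}
\title{An elementary proof of the almost sure Weyl law\\ for differential systems on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
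Bordeaux Montrieux proved that the large eigenvalues of certain non-self-adjoint elliptic systems on the circle almost surely obey the Weyl law once a Gaussian term of lower order is added. We prove this theorem, with the same remainder, from a leading order computation of the monodromy matrix. No microlocal analysis is used, and the condition relating the order of the operator to the order and regularity of the perturbation is removed. The argument also gives the semiclassical Weyl law.
\end{abstract}

\tableofcontents

\section{Introduction}

A non-self-adjoint differential operator typically has quasimodes at points well inside the range of its symbol, as E.B.~Davies \cite{Da1} showed for Schr\"odinger operators. Its eigenvalues are then unstable, and they need not follow the Weyl law. M.~Hager \cite{Ha} discovered that in dimension one a small random potential restores the semiclassical Weyl law
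\[
\#\big(\sigma(P+\delta Q_\omega)\cap\Gamma\big)\sim\frac1{2\pi h}\,\mathrm{vol}\,p^{-1}(\Gamma),\qquad h\to0,
\]
with high probability. Higher dimensions were treated by Hager and J.~Sj\"ostrand \cite{HaSj} and by Sj\"ostrand \cite{Sj1}. See the book \cite{Sj2} for an account, and \cite{Be} for a recent adaptation to quantized tori.

W.~Bordeaux Montrieux \cite{Bo} extended Hager's theorem to elliptic systems on $S^1$ and deduced an \emph{almost sure} Weyl law for their large eigenvalues. His proof combines microlocal block diagonalization, a factorization of symbols, BKW quasimodes, Grushin problems, a $\bar\partial$-equation, an estimate of the variance of an oscillatory integral, and a uniform version of Hager's zero counting theorem. With Sj\"ostrand \cite{BoSj} he later treated compact manifolds. That result needs only $m\ge2$ for the order $m$ of the operator, but it concerns scalar operators with a symmetry, perturbed by a potential, and its remainder is larger.

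Here we prove the two Weyl laws of \cite{Bo} using linear algebra, Gronwall's lemma and Rouch\'e's theorem instead. The observation is that a narrow bump of strength $t$, placed at each of the $\beta$ turning points, makes the normalized characteristic determinant behave like $t^\beta$, \emph{whatever the lower order terms are}. Hence a single Gaussian coordinate keeps the determinant from being small, and the rest of the perturbation only has to be bounded.

Several ingredients come from earlier work. Characteristic determinants go back to Birkhoff (see \cite{Na}) and were applied to non-self-adjoint systems in \cite{Da2}. Lyapunov metrics are standard in the theory of dichotomies \cite{Co}, and exterior powers are standard for Evans functions \cite{AGJ} and transfer matrices \cite{KoSB}. The idea of building a good perturbation out of approximate delta functions, and then using complex analysis in the random parameters, is Sj\"ostrand's \cite{Sj1}. Identifying the Weyl measure with the Laplacian of a growth exponent is the scheme of \cite{Ha,HaSj}. Counting zeros through a smooth test function and an exponential moment is Offord's method, in the form given by M.~Sodin \cite{So}. We prove everything that we need from these sources.

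\section{Statement of the results}

\paragraph{Semiclassical asymptotics.}
Let $S^1=\R/2\pi\Z$ and $D_x=-i\partial_x$. In $L^2(S^1,\C^n)$, with domain $H^m$, consider
\begin{equation}\label{Ph}
P(h)=\sum_{\alpha=0}^m A_\alpha(x;h)(hD_x)^\alpha,\qquad
A_\alpha(\cdot\,;h)=a_\alpha+\cO(h)\ \text{ in }C^\infty(S^1,\C^{n\times n}).
\end{equation}
We assume ellipticity: $\det a_m$ never vanishes. Put
\[
p(x,\xi)=\sum_{\alpha=0}^m a_\alpha(x)\xi^\alpha,\qquad q_z(x,\xi)=\det(p(x,\xi)-z),
\]
and let $\Omega\subset\C$ be open and connected.

\begin{hyp}\label{H1}
For each $z\in\Omega$, the zero set of $q_z$ in $S^1\times\R$ consists of points $(x^\nu,\xi^\nu_+)$, $(x^\nu,\xi^\nu_-)$, $1\le\nu\le\beta$, with $\beta\ge1$. The $x^\nu$ are distinct, $\xi^\nu_+\neq0$, and
\[
\pm\frac1{2i}\{q_z,\bar q_z\}=\pm\,\im\big(\partial_\xi q_z\,\overline{\partial_xq_z}\big)>0\quad\text{at }(x^\nu,\xi^\nu_\pm).
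\]
\end{hyp}

In the notation of \cite{Bo}, this is the inclusion $\Omega\subset\Sigma\setminus\Phi$ together with Hypothesis 2.3 (or 2.8) there. We call the $x^\nu$ \emph{turning points}.

Fix $0\le\alpha_0\le\alpha_1\le m-1$. For $\alpha_0\le\alpha\le\alpha_1$, let $Q_\alpha(x)$ be the random matrix with entries
\[
Q^{i,j}_\alpha(x)=\sum_{k\in\Z}q^{i,j}_{\alpha,k}\,\frac{e^{ikx}}{\sqrt{2\pi}}.
\]

\begin{hyp}\label{H2}
The $q^{i,j}_{\alpha,k}$ are independent complex Gaussians of law $\mathcal N(0,(\sigma^{i,j}_{\alpha,k})^2)$. For some $\rho>1$ and $C>0$,
\[
\sigma^{i,j}_{\alpha,k}\le C\langle k\rangle^{-\rho},\qquad \sigma^{i,j}_{\alpha_1,k}\ge C^{-1}\langle k\rangle^{-\rho}.
\]
In the semiclassical case the variances may depend on $h$, but $C$ and $\rho$ may not.
\end{hyp}

Let $N(\cP,\Gamma)$ and $m_\Gamma(x,\xi)$ be the numbers of eigenvalues in $\Gamma$ of an operator $\cP$ and of the matrix $p(x,\xi)$, counted with algebraic multiplicity.\footnote{For $\Gamma\subset\Omega$, ignoring multiplicities changes $m_\Gamma$ only on a null set. If $z\in\Omega$ is a multiple eigenvalue of $p(x,\xi)$, then $\partial_zq_z(x,\xi)=0$. So $(x,\xi)$ is a critical value of one of the smooth maps $z\mapsto(x^\nu,\xi^\nu_\pm)$ of Section \ref{prel}, and Sard's theorem applies.}

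\begin{theo}\label{Tsc}
Assume Hypotheses \ref{H1} and \ref{H2}, and put $Q_\omega=\sum Q_\alpha(x)(hD_x)^\alpha$. Let $\Gamma\Subset\Omega$ be an open set bounded by finitely many rectifiable curves, and let $\epsilon,N_0,N_1>0$. There is $C$ such that for small $h$ and $h^{N_0}\le\delta\le h^{1+\epsilon}$, with probability at least $1-Ch^{N_1}$, the spectrum of $P(h)-\delta Q_\omega$ is discrete and
\[
\Big|N(P(h)-\delta Q_\omega,\Gamma)-\frac1{2\pi h}\iint m_\Gamma\,dxd\xi\Big|\le Ch^{-1/2}|\ln h|^{1/2}.
\]
\end{theo}

This contains \cite[Th\'eor\`eme 2.7]{Bo}.

\paragraph{Asymptotics of the large eigenvalues.}
Now let
\[
P=\sum_{\alpha=0}^mA_\alpha(x)D_x^\alpha,\qquad Q_\omega=\sum_{\alpha=\alpha_0}^{\alpha_1}Q_\alpha(x)D_x^\alpha,
\]
where the $A_\alpha$ are smooth and $\det A_m$ never vanishes. Define $q_z$ and $m_\Gamma$ from $p(x,\xi)=A_m(x)\xi^m$. Let $\Omega=\{re^{i\theta}:r>0,\ \theta_1^0<\theta<\theta_2^0\}$. The condition $\xi_+^\nu\ne0$ is then automatic, since $q_z(x,0)=(-z)^n$. For $\theta_1^0<\theta_1\le\theta_2<\theta_2^0$ and a Lipschitz function $g>0$ on $[\theta_1,\theta_2]$, put
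\[
\Gamma=\{re^{i\theta}:\ \theta_1\le\theta\le\theta_2,\ 0\le r\le g(\theta)\}.
\]
The main theorem is the following.

\begin{theo}\label{Tmain}
Assume Hypotheses \ref{H1} and \ref{H2}. There is a deterministic constant $\widetilde C$ such that, almost surely, the spectrum of $P-Q_\omega$ is discrete and for some $C(\omega)<\infty$ and all $\lambda\ge0$,
\[
\Big|N(P-Q_\omega,\lambda\Gamma)-\frac1{2\pi}\iint m_{\lambda\Gamma}\,dxd\xi\Big|
\le C(\omega)+\widetilde C\,\lambda^{1/(2m)}\sqrt{\ln_+\lambda}.
\]
\end{theo}

This is \cite[Th\'eor\`eme 2.9]{Bo} without its assumption $m-\alpha_1-\rho-\frac34>0$.

In Section \ref{prel} the eigenvalues are identified with the zeros of a determinant $F$, and the Weyl measure with the Laplacian of an exponent $\phi$. Section \ref{mono} computes $e^{-\phi/h}F$ up to $o(1)$, and Section \ref{prob} turns this into a moment bound. The two theorems follow, independently of each other, from that bound and Lemma \ref{count}.

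\paragraph{Reminders and notation.}
For $W=\sum_{\alpha<m}W_\alpha(x)(hD_x)^\alpha$ with continuous coefficients, put $\|W\|=\max_{\alpha,x}|W_\alpha(x)|$. Likewise $\|Q\|=\max_{\alpha,x}|Q_\alpha(x)|$. Since $\rho>1$, Minkowski's inequality bounds every moment of $\sum|q^{i,j}_{\alpha,k}|$. So the $Q_\alpha$ are almost surely continuous, and every moment of $\|Q\|$ is bounded uniformly in $h$.

For a matrix $X$ acting on $\C^{mn}$, put $\re X=(X+X^*)/2$. Let $\Lambda X=\bigoplus_j\Lambda^jX$ be the induced map of the exterior algebra, and let $\widehat X=\frac{d}{ds}\Lambda(e^{sX})|_{s=0}$. The map $X\mapsto\Lambda X$ is multiplicative, and
\begin{equation}\label{str}
\det(1-X)=\sum_{j=0}^{mn}(-1)^j\,\tr\Lambda^jX.
\end{equation}
The map $X\mapsto\widehat X$ is linear and commutes with adjoints. The eigenvalues of $\widehat X$ are the sums of the subfamilies of eigenvalues of $X$.

\section{Preliminary results}\label{prel}

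Let $\cP$ be an $n\times n$ system of order $m$ on $S^1$, with continuous coefficients and invertible leading coefficient. Its \emph{monodromy} $M$ is the map $u\mapsto u(\cdot+2\pi)$ on the $mn$-dimensional space of solutions of $\cP u=0$ on $\R$. Put
\[
F(\cP)=\det(1-M).
\]
Note that $F(c\cP)=F(\cP)$ for constants $c\neq0$. The next lemma is classical.

\begin{lemma}\label{det}
The function $z\mapsto F(\cP-z)$ is entire, and its zero set is the spectrum of $\cP$. If it is not identically zero, the order of each zero is the algebraic multiplicity of the eigenvalue.
\end{lemma}

\begin{proof}
Written in Cauchy data at $0$, the monodromy is an entire matrix $M(z)$. If $1-M(z)$ is singular, there is a periodic solution. Otherwise, variation of constants inverts $\cP-z$.

The space $\ker(\cP-z)^j$ is isomorphic to the space of periodic solutions $u=\sum_{i<j}\zeta^iu_i$ of $(\cP-z-\zeta)u=0$ modulo $\zeta^j$, through $u\mapsto u_{j-1}$. Cauchy data identify the latter with the kernel of $1-M(z+\zeta)$ on $(\C[\zeta]/\zeta^j)^{mn}$. If $\mathrm{diag}(\zeta^{r_i})$ is the Smith form of this matrix over $\C[[\zeta]]$, the kernel has dimension $\sum\min(r_i,j)$. For large $j$ this is the order of the determinant.
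\end{proof}

Until Section \ref{red} we work with \eqref{Ph}. Let $\xi_j(x,z)$, $1\le j\le mn$, be the complex roots of $q_z(x,\cdot)$, and define
\begin{equation}\label{phi}
\phi(z)=\int_0^{2\pi}\sum_j\max\big(-\im\xi_j(x,z),0\big)\,dx.
\end{equation}

\begin{lemma}\label{weyl}
In the sense of distributions, $\Delta\phi$ is the measure $\Gamma\mapsto\iint m_\Gamma\,dxd\xi$.
\end{lemma}

\begin{proof}
Since $\frac12\int_\R\ln(1+b^2/s^2)\,ds=\pi|b|$, we have $\int_{-r}^r\ln|1-\zeta/\xi|\,d\xi\to\pi|\im\zeta|$ as $r\to\infty$, locally uniformly in $\zeta\in\C$. Summing over $\zeta=\xi_j$ gives, locally uniformly in $z$,
\[
\int_0^{2\pi}\!\!\int_{-r}^r\ln\Big|\frac{q_z(x,\xi)}{\xi^{mn}\det a_m(x)}\Big|\,d\xi dx\ \longrightarrow\ 2\pi\phi(z)+\pi\,\im\!\int_0^{2\pi}\sum_j\xi_j\,dx.
\]
The last term is harmonic, because $\sum\xi_j$ is a polynomial in $z$. Now take Laplacians: $\Delta_z\ln|q_z(x,\xi)|$ is $2\pi$ times the counting measure of the eigenvalues of $p(x,\xi)$.
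\end{proof}

Fix a closed disc $Z\subset\Omega$. For $z\in Z$, small $h$ and $U=(u,hD_xu,\dots,(hD_x)^{m-1}u)$, the equation $(P(h)-hW-z)u=0$ becomes
\begin{equation}\label{sys}
U'=\big(h^{-1}L(x,z)+B\big)U,\qquad B=\cO(1+\|W\|).
\end{equation}
We index the $n\times n$ blocks from $0$ to $m-1$. The matrix $L/i$ is the companion matrix, with identity blocks just above the diagonal and last block row $a_m^{-1}(z-a_0,-a_1,\dots,-a_{m-1})$. So the eigenvalues of $L$ are the $i\xi_j$. The coefficient $W_\alpha$ contributes $iA_m(x;h)^{-1}W_\alpha$ to the block $(m-1,\alpha)$ of $B$.

The bracket in Hypothesis \ref{H1} is the Jacobian of $(x,\xi)\mapsto q_z$, and by ellipticity the zeros of $q_z$ are locally bounded in $z$. By the implicit function theorem, $\beta$ is constant on $\Omega$, and the zeros can be labelled smoothly in $z\in Z$, with
\[
x^1<\dots<x^\beta<x^{\beta+1}:=x^1+2\pi.
\]
Away from the turning points $L$ has no imaginary eigenvalue. Let $E^u$ and $E^s$ be its spectral subspaces for the right and left half-planes.

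Near $x^\nu$, the roots $\xi^\nu_\pm$ continue as simple complex roots $\xi_\pm(x,z)$. The derivative $\partial_x\im\xi_\pm=-\im(\partial_xq_z/\partial_\xi q_z)$ has the sign $\pm$, by Hypothesis \ref{H1}. There is a smooth spectral splitting
\[
\C^{mn}=E^{uu}\oplus E_+\oplus E_-\oplus E^{ss},
\]
where $E_\pm$ is the eigenline of $i\xi_\pm$, and $E^{uu}$, $E^{ss}$ collect the other eigenvalues in the right and left half-planes. Thus
\begin{equation}\label{swap}
\begin{array}{lll}
E^u=E^{uu}\oplus E_+,&\quad E^s=E^{ss}\oplus E_-&\quad\text{just left of }x^\nu,\\
E^u=E^{uu}\oplus E_-,&\quad E^s=E^{ss}\oplus E_+&\quad\text{just right of }x^\nu.
\end{array}
\end{equation}
In particular $\kappa=\dim E^u$ is the same on all the intervals, and $E^u$, $E^s$ extend as smooth complementary bundles to each compact set
\[
I_\nu=\{(x,z):\ z\in Z,\ x^\nu(z)\le x\le x^{\nu+1}(z)\}.
\]

\begin{lemma}\label{frame}
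There is a smooth invertible matrix $G_\nu$ on $I_\nu$, whose first $\kappa$ columns span $E^u$ and whose other columns span $E^s$, such that $G_\nu^{-1}LG_\nu=\mathrm{diag}(L^u,L^s)$ with
\[
\re L^u>0,\qquad\re L^s<0\qquad\text{for }x^\nu<x<x^{\nu+1}.
\]
\end{lemma}

\begin{proof}
A matrix with spectrum in the open right half-plane has positive real part for some inner product: triangularize it and rescale the basis. This persists for nearby matrices. So near each point of $I_\nu$ there is a smooth metric on $E^u$ for which $\re\langle Lv,v\rangle>0$ when $v\ne0$ and $x^\nu<x<x^{\nu+1}$. (Near an endpoint, choose the metric on $E^{uu}$ and declare the remaining eigenline orthogonal to it.) The condition is convex in the metric, so a partition of unity gives such a metric over all of $I_\nu$. Do the same for $-L$ on $E^s$. As $I_\nu$ is contractible, both bundles have smooth orthonormal frames, which we take as the columns of $G_\nu$.
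\end{proof}

It follows that $\phi=\sum_\nu\phi_\nu$ on $Z$, where $\phi_\nu=\re\int_{x^\nu}^{x^{\nu+1}}\tr L^u\,dx$. Hence \emph{$\phi$ is smooth on $\Omega$}.

\section{Asymptotics of the monodromy}\label{mono}

In this section $R>0$ is arbitrary. The symbols $\cO$ and $o$ refer to $h\to0$ and are uniform in $z\in Z$ and $\|W\|\le R$. Let $\Pi$ be the orthogonal projection of the exterior algebra onto the line spanned by $e_1\wedge\dots\wedge e_\kappa$. Let $T_\nu$ be the propagator of \eqref{sys} from $x^\nu$ to $x^{\nu+1}$, written in the coordinates $G_\nu^{-1}U$.

\begin{lemma}\label{arc}
We have $\Lambda T_\nu=e^{\phi_\nu/h}\big(c_\nu\Pi+o(1)\big)$, where the scalar $c_\nu=c_\nu(z,h,W)$ satisfies $\ln|c_\nu|=\cO(1)$.
\end{lemma}

\begin{proof}
Write $[a,b]=[x^\nu,x^{\nu+1}]$, and let $T(x)$ be the propagator from $a$ to $x$ in the same coordinates. Then $Y(x)=\exp(-h^{-1}\int_a^x\tr L^u)\,\Lambda T(x)$ solves
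\[
Y'=(h^{-1}H+\widetilde B)Y,\qquad Y(a)=1,
\]
where $H=\widehat{G_\nu^{-1}LG_\nu}-\tr L^u$ and $\widetilde B=\cO(1)$. Let $\gamma(x,z)$ be the smallest modulus of an eigenvalue of $\re L^u$ or $\re L^s$. It is continuous on $I_\nu$ and positive for $a<x<b$. The block diagonal form, and the description of the eigenvalues of $\widehat X$, give
\[
H\Pi=\Pi H=0,\qquad\re H\le-\gamma\,(1-\Pi).
\]
Hence $Y=\cO(1)$, by Gronwall's lemma applied to $|Yv|^2$. Next, $Y_1=(1-\Pi)Y$ solves $Y_1'=h^{-1}HY_1+\cO(1)$, so Duhamel's formula gives
\[
Y_1(x)=\cO(\eta(x)),\qquad\eta(x)=e^{-\frac1h\int_a^x\gamma}+\int_a^xe^{-\frac1h\int_y^x\gamma}\,dy.
\]
Finally $\Pi\widetilde B\Pi=\mu\Pi$ for a bounded scalar function $\mu$, so $(\Pi Y)'=\mu\,\Pi Y+\cO(\eta)$. Therefore
\[
Y(b)=e^{\int_a^b\mu}\,\Pi+\cO\Big(\eta(b)+\int_a^b\eta\Big).
\]
The quantity $\eta(b)+\int_a^b\eta$ is continuous in $z$ and decreases to $0$ as $h\downarrow0$. By Dini's theorem it does so uniformly on $Z$.
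\end{proof}

By \eqref{swap}, one growing direction is exchanged for another at each turning point. We now couple these two directions.

\begin{prop}\label{key}
There are $t_0>0$ and operators $V=V(x;z,h)(hD_x)^{\alpha_1}$, independent of $R$ and $W$, with
\begin{equation}\label{V}
\|V\|\ge h^{-2}/C,\qquad\|V(\cdot\,;z,h)\|_{C^j}\le C_jh^{-2-2j},
\end{equation}
that have the following property. For $h\le h_R$, $z\in Z$ and $\|W\|\le R$, there are $t_1,\dots,t_\beta\in\C$ such that for all $|t|\le t_0$,
\begin{equation}\label{twosided}
\frac1{C_R}\prod_{j=1}^\beta|t-t_j|\ \le\ e^{-\phi(z)/h}\,\big|F\big(P(h)-h(W+tV)-z\big)\big|\ \le\ C_R.
\end{equation}
\end{prop}

\begin{proof}
\emph{Choice of $V$.} At $x=x^\nu$, let $v$ be a right eigenvector of $L$ for $i\xi_+^\nu$, and let the row $\tilde v$ be a left eigenvector for $i\xi^\nu_-$. Choose both continuously in $z\in Z$. The blocks of $v$ are $v_j=(\xi_+^\nu)^jv_0$, so $v_{\alpha_1}\ne0$. Also $\tilde v_{m-1}\neq0$, since otherwise $\tilde v_{j-1}=\xi^\nu_-\tilde v_j$ for all $j\ge1$ and $\tilde v=0$. Let $X_\nu$ be the matrix whose only nonzero block is $b_\nu=\tilde v_{m-1}^*v_{\alpha_1}^*$, in position $(m-1,\alpha_1)$. Then
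\begin{equation}\label{couple}
\tilde vX_\nu v=|\tilde v_{m-1}|^2\,|v_{\alpha_1}|^2\ne0.
\end{equation}
Take $\chi\in C_0^\infty(]0,1[)$ with integral $1$, and let $\chi_h$ be the periodization of $h^{-2}\chi(x/h^2)$. Put
\[
V(x;z,h)=-iA_m(x;h)\sum_\nu\chi_h(x-x^\nu)\,b_\nu.
\]
This satisfies \eqref{V} for small $h$. Replacing $W$ by $W+tV$ adds $t\sum_\nu\chi_h(x-x^\nu)X_\nu$ to the matrix of \eqref{sys}.

\smallskip
\emph{The determinant.} Let $|t|\le1$. On $[x^\nu,x^\nu+h^2]$ the matrix $h^{-1}L+B$ has $L^1$ norm $\cO(h)$. By Gronwall's lemma, the propagator across this interval is $e^{tX_\nu}+\cO(h)$ with the added term and $1+\cO(h)$ without it. So the monodromy is conjugate to
\[
T_\beta\,(J_\beta+\cO(h))\cdots T_1\,(J_1+\cO(h)),\qquad
J_\nu=G_\nu(x^\nu)^{-1}\,e^{tX_\nu}\,G_{\nu-1}(x^\nu),
\]
where $G_0(x^1):=G_\beta(x^{\beta+1})$, and where the $T_\nu$ do not depend on $t$. We have $\Pi(\Lambda J_\nu)\Pi=d_\nu\Pi$, where $d_\nu(t,z)$ is the upper left $\kappa\times\kappa$ minor of $J_\nu$. Thus \eqref{str} and Lemma \ref{arc} give, uniformly in $|t|\le1$,
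\begin{equation}\label{asym}
f(t):=e^{-\phi(z)/h}F\big(P(h)-h(W+tV)-z\big)=(-1)^\kappa\prod_{\nu=1}^\beta c_\nu\,d_\nu(t,z)+o(1).
\end{equation}

By \eqref{swap}, $d_\nu$ is the determinant, in bases independent of $t$, of the restriction of $e^{tX_\nu}$ to $E^{uu}\oplus E_+$ followed by the spectral projection onto $E^{uu}\oplus E_-$. Use $v$ as a basis of $E_+$ and $\tilde v$ as the coordinate on $E_-$. The matrix of this map is then
\[
\begin{pmatrix}1+\cO(t)&\cO(t)\\ \cO(t)&t\,\tilde vX_\nu v+\cO(t^2)\end{pmatrix},\qquad t\to0.
\]
By \eqref{couple}, $d_\nu$ has a simple zero at $t=0$. It is entire in $t$, jointly continuous in $(t,z)$, and independent of $h$ and $W$. So there is $t_0\in\,]0,1[$ such that no $d_\nu$ vanishes for $0<|t|\le t_0$, $z\in Z$.

\smallskip
\emph{Conclusion.} The function $f$ is entire, and the upper bound follows from \eqref{asym}. For small $h$, \eqref{asym} also gives $|f|\ge1/C_R$ on $|t|=t_0$, and by Rouch\'e's theorem $f$ has exactly $\beta$ zeros $t_j$ inside this circle. The maximum principle for $\prod_j(t-t_j)/f(t)$ gives the lower bound.
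\end{proof}

\section{Estimate of the probability that the determinant is small}\label{prob}

\begin{prop}\label{moment}
Let $Z\subset\Omega$ be compact, let $N_0\ge0$, and put $K=N_0+2\lceil\rho\rceil+3$. Let $W=\sum\delta_\alpha Q_\alpha(x)(hD_x)^\alpha$, with deterministic $\delta_\alpha>0$ and $\delta_{\alpha_1}\ge h^{N_0}$. Put
\[
\cE(z)=\ln|F(P(h)-hW-z)|-\phi(z)/h.
\]
For every $R$ there is $h_R>0$ such that
\[
\E\big[\mathbf 1_{\|W\|\le R}\ e^{|\cE(z)|/\beta}\big]\le h^{-K},\qquad z\in Z,\quad h\le h_R.
\]
\end{prop}

\begin{proof}
By a finite covering we may assume that $Z$ is a closed disc. We isolate the component of $W$ along the operator $V$ of Proposition \ref{key}. For $\iota=(i,j,k)$, let $W_\iota$ and $V_\iota$ be the Fourier coefficients of the entries of $\delta_{\alpha_1}Q_{\alpha_1}$ and of $V(\cdot\,;z,h)$. Let $\sigma_\iota^2$ be the variance of $W_\iota$. Define $s>0$ and $\tau$ by
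\[
s^{-2}=\sum_\iota\frac{|V_\iota|^2}{\sigma_\iota^2},\qquad\tau=s^2\sum_\iota\frac{\overline{V_\iota}\,W_\iota}{\sigma_\iota^2}.
\]
By Hypothesis \ref{H2} and \eqref{V},
\[
s^{-1}\le Ch^{-N_0}\|V(\cdot\,;z,h)\|_{H^\rho}\le Ch^{1-K}.
\]
The variable $\tau$ has law $\mathcal N(0,s^2)$, and $\E[(W_\iota-\tau V_\iota)\bar\tau]=0$ for every $\iota$. These variables are jointly complex Gaussian, so $W'=W-\tau V$ is independent of $\tau$.

Fix $W'$. The set of $\tau$ for which $\|W'+\tau V\|\le R$ has diameter at most $2R/\|V\|$, which is less than $t_0$ for small $h$. If this set contains a point $\tau_0$, apply Proposition \ref{key} to $W'+\tau_0V$. With $\tau_j=\tau_0+t_j$, we get on the whole set
\[
e^{|\cE(z)|/\beta}\le C_R\Big(1+\sum_{j=1}^\beta|\tau-\tau_j|^{-1}\Big).
\]
The density of $\tau$ is at most $1/(\pi s^2)$. Splitting at $|\tau-\tau_j|=s$ shows that the mean of $|\tau-\tau_j|^{-1}$ is at most $3/s$. So the conditional expectation given $W'$ is at most $C_R(1+3\beta/s)$, which is at most $h^{-K}$ for small $h$.
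\end{proof}

\section{Counting zeros and proof of Theorem \ref{Tsc}}

Write $\cD_\ell$ for the open $\ell$-neighbourhood of a set $\cD\subset\C$, and $|\cD|$ for its area. If $\partial\cD$ lies in a bounded number of curves of length at most $r$, then $|(\partial\cD)_\ell|=\cO(r\ell)$ for $\ell\le r$.

\begin{lemma}\label{count}
Let $\cD\ne\emptyset$ be a bounded Borel set, $f$ an entire function, and $\psi$ a smooth real function on $\cD_\ell$. Put $\cE=\ln|f|-\psi$, and suppose that
\[
0\le\Delta\psi\le a\ \text{ on }\cD_\ell,\qquad\int_{\cD_\ell}e^{|\cE|/\beta}\le b<\infty.
\]
Then $f\not\equiv0$, and the number $n_f(\cD)$ of its zeros in $\cD$ satisfies
\[
\Big|n_f(\cD)-\frac1{2\pi}\int_\cD\Delta\psi\Big|\le C_\beta\,|(\partial\cD)_\ell|\,\Big(a+\frac1{\ell^2}\ln\frac b{\ell^2}\Big).
\]
\end{lemma}

\begin{proof}
The finiteness of $b$ excludes $f\equiv0$. Put $\mathcal B=(\partial\cD)_\ell$, so that $|\mathcal B|\ge\ell^2$. Mollify at scale $\ell/3$ the indicator functions of $\cD_{\ell/2}$ and of the complement of $(\C\setminus\cD)_{\ell/2}$. This gives $\chi_\pm\in C_0^\infty(\cD_\ell)$ with $0\le\chi_-\le\mathbf 1_\cD\le\chi_+\le1$, equal to $\mathbf 1_\cD$ outside $\mathcal B$, and with $|\Delta\chi_\pm|\le C\ell^{-2}\mathbf 1_{\mathcal B}$. Since $\Delta\ln|f|=2\pi n_f$,
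\[
\pm\Big(2\pi n_f(\cD)-\int_\cD\Delta\psi\Big)\le a|\mathcal B|\pm\int\cE\,\Delta\chi_\pm\le a|\mathcal B|+\frac C{\ell^2}\int_{\mathcal B}|\cE|.
\]
By concavity of the logarithm, $\int_{\mathcal B}|\cE|\le\beta|\mathcal B|\ln(b/|\mathcal B|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsc}]
Let $Z\subset\Omega$ be a compact neighbourhood of $\overline\Gamma$, and let $W=(\delta/h)Q_\omega$. The moment bounds on $\|Q\|$ show that $\|W\|\le1$ outside an event of probability $\cO(h^{N_1})$. By Proposition \ref{moment} and Markov's inequality,
\[
\int_Ze^{|\cE|/\beta}\le h^{-K-N_1}
\]
with probability $1-\cO(h^{N_1})$. On this event apply Lemma \ref{count} with $f(z)=F(P(h)-\delta Q_\omega-z)$, $\psi=\phi/h$, $\cD=\Gamma$, $a=\cO(1/h)$ and $\ell=\sqrt{h|\ln h|}$. The error is $\cO(\ell/h)$, and Lemmas \ref{det} and \ref{weyl} give the theorem.
\end{proof}

\section{Semiclassical reduction}\label{red}

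We turn to the setting of Theorem \ref{Tmain}. Cutting $\Gamma$ along finitely many rays and using inclusion and exclusion (the case $\theta_1=\theta_2$ is allowed), we may assume $\theta_2-\theta_1<2\pi$. Choose an open interval $J\supset[\theta_1,\theta_2]$ of length less than $2\pi$, with closure in $]\theta_1^0,\theta_2^0[$. We use the variable $w=z^{1/(2m)}$, which maps the sector $\arg z\in J$ conformally onto
\[
S=\{re^{i\theta/(2m)}:\ r>0,\ \theta\in J\}.
\]
Put
\[
f(w)=F(P-Q_\omega-w^{2m}),\qquad\psi(w)=\phi(w^{2m}),\qquad\cE=\ln|f|-\psi.
\]
By \eqref{phi}, $\phi$ is now positively homogeneous of degree $1/m$. So $\psi$ is homogeneous of degree $2$, and it is smooth near $\overline S\setminus\{0\}$. Together with Lemma \ref{weyl}, this gives a constant $a$ such that
\begin{equation}\label{dens}
0\le\Delta\psi\le a\quad\text{on }S.
\end{equation}

For $w\in S$ with $|w|\ge1$, put $h=|w|^{-2}$ and $\zeta=h^mw^{2m}$. Then $\zeta$ lies in a fixed compact arc of $\Omega$, we have $\psi(w)=\phi(\zeta)/h$, and
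\[
h^m(P-Q_\omega-w^{2m})=h^mP-hW-\zeta,\qquad W=\sum_\alpha h^{m-1-\alpha}Q_\alpha(x)(hD_x)^\alpha.
\]
The operator $h^mP$ has the form \eqref{Ph} with $p=A_m\xi^m$, and $\|W\|\le\|Q\|$. Proposition \ref{moment}, with $N_0=m-1-\alpha_1$, gives
\[
\E\big[\mathbf 1_{\|Q\|\le R}\ e^{|\cE(w)|/\beta}\big]\le|w|^{2K},\qquad w\in S,\quad|w|\ge r_R,
\]
for some $r_R\ge1$, where $K$ does not depend on $R$. Multiply by $|w|^{-2K-3}$ and integrate in $w$. The result is finite, so the random integral is almost surely finite on $\{\|Q\|\le R\}$. Let $R$ run through $\N$. We conclude that almost surely there is $r_0=r_0(\omega)$ with
\begin{equation}\label{as}
\int_{S\cap\{|w|>r_0\}}e^{|\cE(w)|/\beta}\,|w|^{-2K-3}\ d\re w\,d\im w\le1.
\end{equation}

\section{Proof of Theorem \ref{Tmain}}

Fix $\omega$ satisfying \eqref{as}. Then $f\not\equiv0$, so the spectrum is discrete by Lemma \ref{det}. Put $r=\lambda^{1/(2m)}$. In the variable $w$, the set $\lambda\Gamma$ becomes $r\Gamma'$, where $\Gamma'$ is a fixed compact set bounded by two segments and a Lipschitz arc. Orders of zeros and the measure $\Delta\phi$ are conformally invariant. So, away from the origin, Lemmas \ref{det} and \ref{weyl} identify the two terms of the theorem with the measures $n_f$ and $\frac1{2\pi}\Delta\psi$.

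Choose $r_1=r_1(\omega)$ so large that the $1$-neighbourhood of $\{|w|\ge r_1,\ \theta_1\le2m\arg w\le\theta_2\}$ lies in $S\cap\{|w|>r_0\}$. For large $r$, cut $r\Gamma'$ into three pieces.

\begin{itemize}
\item The piece $|w|<r_1$ corresponds to a fixed bounded set of $z$. It contributes at most $C(\omega)$ to both terms.
\item On the piece $\cD$ where $r_1\le|w|<\sqrt r$, take $\ell=1$. Then $|(\partial\cD)_\ell|=\cO(\sqrt r)$.
\item On the piece $\cD$ where $|w|\ge\sqrt r$, take $\ell=\sqrt{\ln r}$. Then $|(\partial\cD)_\ell|=\cO(r\sqrt{\ln r})$.
\end{itemize}

In the last two cases $\cD_\ell\subset S\cap\{r_0<|w|<r^2\}$ once $r\ge r_2(\omega)$. By \eqref{dens} and \eqref{as}, Lemma \ref{count} applies with $b=r^{4K+6}$. The two errors are
\[
\cO(\sqrt r\,\ln r)\qquad\text{and}\qquad\cO(r\sqrt{\ln r}),
\]
with constants independent of $\omega$. Their sum is at most $\widetilde C\lambda^{1/(2m)}\sqrt{\ln\lambda}$. For $r\le r_2(\omega)$, both terms of the theorem are bounded by a constant depending on $\omega$. This completes the proof. \hfill$\square$

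\end{document}
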